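\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bdy}{\partial}
\newcommand{\gint}[1]{\lfloor#1\rfloor}

\begin{document}

\title{Existence and smooth classification of toric structures\\
on near-symplectic 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a torus action on a closed oriented 4-manifold to be Hamiltonian with respect to some near-symplectic form, answering a question of Gay and Symington. For actions that are defined only locally and are not free, we show that a compatible near-symplectic form exists if and only if $b_2^+>0$, apart from three explicit families for which none exists. We then prove that a closed 4-manifold with $b_2^+>0$ and nonzero Euler characteristic admits a locally toric near-symplectic structure exactly when its Euler characteristic is positive and it is a connected sum of copies of $S^1\times S^3$, $S^2\times S^2$, $\bC P^2$ and $\overline{\bC P}{}^2$. Finally, we refine the Gay--Symington classification from homeomorphisms to diffeomorphisms. The missing invariant is a formal cusp attached to each vanishing circle.
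\end{abstract}

\section{Introduction}

A closed oriented 4-manifold with $b_2^+>0$ need not be symplectic, but by a theorem of Honda~\cite{Honda} it carries a closed 2-form that is symplectic off a union of circles. Such forms support theories of pseudo-holomorphic curves~\cite{Taubes} and of Lefschetz pencils~\cite{ADK}. As in symplectic geometry, the most explicit examples are those with torus symmetry.

\begin{defn}\label{D:ns}
A closed 2-form $\omega$ on an oriented 4-manifold is \emph{near-symplectic} if $\omega^2>0$ wherever $\omega\ne0$ and, at each zero, the image of the derivative of $\omega$ is a 3-plane on which the wedge square is positive definite.\footnote{This is the condition satisfied by self-dual forms transverse to the zero section. The definition in~\cite{GS} mentions only the rank of the derivative. We use definiteness only in Section~\ref{S:Smooth}.} A $T^2$-action preserving $\omega$ is \emph{Hamiltonian} if there is a smooth map $\mu$ to $\bR^2$ with $\iota_{V_\xi}\omega=-d(\xi\cdot\mu)$ for each generating vector field $V_\xi$.
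\end{defn}

Throughout, $X$ is a closed, connected, oriented, smooth 4-manifold, and actions are smooth and effective.

Gay and Symington~\cite{GS} extended Delzant's theorem to this setting (see also Kaufman~\cite{Kaufman}). They showed that a toric near-symplectic manifold is described by an integral affine structure on its orbit space, whose boundary doubles back on itself at one point, a \emph{fold}, for each vanishing circle. They did the same for \emph{locally toric fibrations}, which are induced by a Hamiltonian torus action only near each fiber. They left the following questions open \cite[Questions 1.5, 1.13 and 1.9]{GS}.\footnote{Numbering refers to the arXiv version of~\cite{GS}.}

\begin{question}\label{Q:Ham}
When is a given $T^2$-action on $X$ Hamiltonian for some near-symplectic form?
\end{question}

\begin{question}\label{Q:loc}
Which $X$ with $b_2^+>0$ carry a near-symplectic form with a locally toric fibration?
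\end{question}

If an action has no nontrivial finite stabilizers, its orbit space $B$ is an oriented surface whose boundary is divided into edges by the images of the fixed points, called vertices~\cite{OR1}. Each edge has a \emph{slope}, the line in $\bR^2$ annihilating the Lie algebra of its stabilizer. The \emph{positive turning} of a boundary component is the sum, over its vertices, of the counterclockwise angles in $(0,\pi)$ from one slope to the next. It is a multiple of $\pi$.

By \cite[Theorem 1.12]{GS}, a Hamiltonian action has a boundary component with positive turning at least $2\pi$, and this is sufficient when $B$ has genus zero. It is not sufficient in any other genus. The full answer to Question~\ref{Q:Ham} is as follows.

\begin{thm}\label{T:Ham}
A $T^2$-action on $X$ is Hamiltonian for some near-symplectic form if and only if it has no nontrivial finite stabilizers and
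\[
N:=\sum_{i=1}^k\Big\lfloor \frac{T_i}{2\pi}\Big\rfloor\ \ge\ \min(g+1,\,2),
\]
where $g$ is the genus of the orbit space and $T_1,\dots,T_k$ are the positive turnings of its boundary components. In that case a fiber of the moment map contains at most $N$ free orbits, and this bound is attained for some form.
\end{thm}

To approach Question~\ref{Q:loc} we first fix the fibration. A \emph{local torus action}~\cite{Yoshida} is a map $\pi:X\to B$ that is modeled, near each fiber, on the orbit map of an invariant open subset of $\bC^2$, with transition maps equivariant up to automorphisms of $T^2$. A near-symplectic form is \emph{compatible} with $\pi$ if it makes these actions Hamiltonian near each fiber. A locally toric fibration is the same thing as a local torus action with a compatible form. The slopes now lie in a flat plane bundle $V$ over $B$, and we call $B$, with these data, a \emph{weighted surface} (Definition~\ref{D:weighted}).

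\begin{defn}\label{D:exceptional}
A weighted surface with nonempty boundary is \emph{striped} if there is a parallel line field $L\subset V$ that equals the slope along every edge. It is \emph{exceptional} if it is striped and is one of the following:
\begin{enumerate}
\item[(a)] a one-holed torus, with $L$ nonorientable;
\item[(b)] a one-holed Klein bottle, with $L$ and $V/L$ both nonorientable;
\item[(c)] a two-holed projective plane, with $V/L$ orientable.
\end{enumerate}
\end{defn}

\begin{thm}\label{T:local}
A local torus action $\pi:X\to B$ with $\bdy B\neq\emptyset$ admits a compatible near-symplectic form if and only if $b_2^+(X)>0$ and $B$ is not exceptional.
\end{thm}

Each of the three exceptions occurs with $b_2^+>0$ (Remark~\ref{R:exceptions}). Theorem~1.14 of~\cite{GS} treats the case of trivial monodromy, by a criterion in terms of turning. Here the monodromy is arbitrary and $B$ need not be orientable.

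Next we identify the total spaces. Call $X$ \emph{standard} if it is diffeomorphic to a connected sum of copies of $S^4$, $S^1\times S^3$, $S^2\times S^2$, $\bC P^2$ and $\overline{\bC P}{}^2$.

\begin{thm}\label{T:standard}
If $X$ admits a local torus action and $\chi(X)\ne0$, then $\chi(X)>0$ and $X$ is standard.
\end{thm}

For global actions this is due to Orlik and Raymond~\cite{OR1,OR2} and Pao~\cite{Pao}. In the opposite direction, Cavalcanti, Klaasse and Witte \cite[Theorem 6.12]{CKW} used connected sums at corners to fiber all standard manifolds with $\chi\ge0$. Their construction and the last two theorems answer Question~\ref{Q:loc}.

\begin{thm}\label{T:which}
Suppose $b_2^+(X)>0$. Then $X$ carries a near-symplectic form with a locally toric fibration if and only if one of the following holds:
\begin{enumerate}
\item $\chi(X)>0$ and $X$ is standard;
\item $X$ is the total space of a local torus action whose weighted surface has nonempty boundary, has no vertices, and is not exceptional;
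\item $X$ is the total space of a Lagrangian torus bundle over a torus or a Klein bottle.
\end{enumerate}
In cases 2 and 3, $\chi(X)=0$. Case 2 includes every standard $X$ with $\chi=0$ and $b_2^+>0$.
\end{thm}

The manifolds in case 3 are listed in~\cite{LS}. Those in case 2 are torus bundles over bounded surfaces with a circle collapsed in each boundary fiber. We do not determine which of them are diffeomorphic to one another.

Our last result concerns uniqueness. By \cite[Theorems 3.7 and 5.4]{GS}, an integral affine base with nonempty boundary determines the manifold up to a homeomorphism that is a symplectomorphism off the vanishing locus. In Section~\ref{S:Smooth} we attach to each fold a formal curve
\[
p_1=\tau^2,\qquad p_2=c_3\tau^3+c_4\tau^4+\cdots,\qquad c_3>0,
\]
which we call its \emph{cusp}. It is the only obstruction to making this homeomorphism smooth, and it plays the part of V\~u Ng\d{o}c's Taylor series for a focus-focus fiber~\cite{VuNgoc}.

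\begin{thm}\label{T:smooth}
Consider closed locally toric near-symplectic manifolds whose bases have nonempty boundary. An isomorphism between two integral affine bases is induced by a fiber-preserving diffeomorphism that identifies the near-symplectic forms if and only if it matches the cusps. In the toric case, if the isomorphism also commutes with the moment maps, the diffeomorphism can be taken equivariant. Every assignment of cusps to the folds of a base occurs.
\end{thm}

\begin{example}
Let the slopes on a boundary component be $0,\infty$, repeated $j$ times, so that its positive turning is $j\pi$. If this is the only boundary component, the action can be made Hamiltonian exactly when $j\ge2$ in genus zero, and exactly when $j\ge4$ in every positive genus. In positive genus, two components with $j=2,2$ give a Hamiltonian action. Components with $j=3,1,1,\dots,1$ never do, however many there are.
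\end{example}

\section{Weighted surfaces and polygonal surfaces}\label{S:Surfaces}

In this section we reduce the existence problems to cutting and pasting in the plane.

\begin{defn}\label{D:weighted}
A \emph{weighted surface} is a compact surface $B$ together with
\begin{enumerate}
\item a local system $\Lambda$ of lattices of rank two, and an identification of the orientations of $V=\Lambda\otimes\bR$ with the local orientations of $B$;
\item a finite set of \emph{vertices} in $\bdy B$, the components of whose complement in $\bdy B$ are the \emph{edges};
\item along each edge, a parallel rational line in $V$, its \emph{slope}, such that the two slopes at each vertex are distinct.
\end{enumerate}
The \emph{determinant} of two slopes is $|\det(u,v)|$, where $u,v$ are primitive vectors spanning them. We call $B$ \emph{unimodular} if the slopes at each vertex have determinant $1$.
\end{defn}

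The orbit space of a local torus action is a unimodular weighted surface. Here $\Lambda$ consists of the characters of the local tori. A basis given by angle coordinates $q_1,q_2$ corresponds to the orientation $dx_1\wedge dx_2$ of $B$ for which $dx_1\wedge dq_1\wedge dx_2\wedge dq_2$ is positive. We give $B$ the smooth structure with corners in which $|z_1|^2,|z_2|^2$ are coordinates.

Conversely, a unimodular weighted surface $B$ is the orbit space of a local torus action on an oriented manifold $X(B)$. One takes the flat torus bundle $\mathrm{Hom}(\Lambda,S^1)$, collapses over each edge the circle annihilating the slope, and collapses the fiber over each vertex to a point. The Euler characteristic of $X(B)$ is the number of vertices, since all other fibers are circles or tori. The next lemma is a standard fact in the subject (compare \cite{OR1,HS,Yoshida,KK}).

\begin{lemma}\label{L:unique}
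Let two local torus actions have orbit spaces that are connected, have nonempty boundary, and are isomorphic as weighted surfaces. Then every smooth isomorphism lifts to an orientation preserving diffeomorphism that intertwines the local actions. In particular both manifolds are diffeomorphic to $X(B)$.
\end{lemma}

\begin{proof}
A local diffeomorphism of the quadrant preserving each side has the form $(\rho_1,\rho_2)\mapsto(\rho_1u_1,\rho_2u_2)$ with $u_j$ smooth and positive. It lifts to $z_j\mapsto z_j\sqrt{u_j}$. Two local lifts differ by $z_j\mapsto f_jz_j$, where $f_j$ is a circle-valued function of $|z_1|^2,|z_2|^2$. It is smooth, by Whitney's theorem on even functions applied on $\bR^2\subset\bC^2$. The obstruction to patching therefore lies in the first cohomology of the sheaf of smooth sections of $\mathrm{Hom}(\Lambda,S^1)$, which is $H^2(B;\Lambda^*)=0$. For the last statement, note that any isomorphism is isotopic to a smooth one.
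\end{proof}

It is convenient to allow more general corners than those in~\cite{GS}.

\begin{defn}
A \emph{polygonal surface} is a compact surface $P$ with an integral affine structure on its interior, such that each boundary point has a neighborhood modeled on the tip of a sector whose sides have rational slope. The angle of the sector may be any positive number, large sectors being spread over the plane in several sheets. A \emph{vertex} is a point whose angle is not a multiple of $\pi$, and a \emph{fold} is a point of angle $2\pi$.

With its lattice of integral tangent vectors, $P$ is a weighted surface, and it \emph{realizes} any weighted surface isomorphic to it. A \emph{developing map} is a continuous map $\Phi:P\to\bR^2$ that is an integral affine immersion on the interior. We call $P$ a \emph{base} if it is unimodular and each angle is at most $\pi$ or equal to $2\pi$.
\end{defn}

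We use the following results of \cite[Section 2 and Theorems 3.5 and 5.2]{GS}.

\begin{thm}[Gay--Symington]\label{T:GS}
A Hamiltonian $T^2$-action on a near-symplectic 4-manifold has no nontrivial finite stabilizers. The local moment maps of a locally toric fibration make its orbit space a base, which realizes the underlying weighted surface and whose folds are the images of the vanishing circles. Every base arises in this way. The fibration is toric, with moment map $\Phi\circ\pi$, exactly when the base has a developing map $\Phi$.
\end{thm}

\begin{lemma}\label{L:realize}
A weighted surface realized by a polygonal surface is realized by one in which each angle is at most $\pi$ or equal to $2\pi$. A developing map persists, and generic points keep the same number of preimages.
\end{lemma}

\begin{proof}
At a point of angle $\theta>\pi$, choose one side and cut along short segments making with it the angles $\pi,2\pi,\dots$ that are less than $\theta$. The point is replaced by several points of angle at most $\pi$, and the tips of the cuts are folds. All the new boundary is parallel to the chosen side, so the weighted surface has not changed.
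\end{proof}

Thus a local torus action with $\bdy B\ne\emptyset$ has a compatible form if and only if $B$ is realizable.

We will use two operations on polygonal surfaces. To \emph{slit} $P$ is to cut it along a short interior segment of rational slope. This creates a boundary circle with two folds and no vertices. To \emph{splice} two disjoint straight boundary segments is to identify them by an integral affine map that places their collars on opposite sides. This attaches a band, and the two ends of the identified segment become folds.

We will also cut weighted surfaces. An \emph{arc} in $B$ is a properly embedded arc with its ends on edges. Its \emph{determinant} is that of the slopes at its ends, compared by parallel transport along it. If $\gamma$ has nonzero determinant, let $B_\gamma$ be the weighted surface obtained by cutting along $\gamma$ and shrinking each of the two copies of $\gamma$ to a vertex.

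\begin{rmk}\label{R:slide}
Suppose an arc of determinant $0$ has an end on a boundary component that contains a vertex. Then one of its ends can be slid across a single vertex. This makes the determinant nonzero, and equal to $1$ if $B$ is unimodular.
\end{rmk}

\section{Making torus actions Hamiltonian}

In this section $\Lambda=\bZ^2$. A connected weighted surface is then determined by its genus and the cyclic lists of slopes on its boundary components.

The obstruction in Theorem~\ref{T:Ham} is a bound on winding numbers. The use of winding numbers to count sheets of a moment map goes back to Karshon and Tolman~\cite{KT}, and the following lemma is a polygonal form of the index formula for hedgehogs~\cite{MM}.

\begin{lemma}\label{L:winding}
Let $\Phi$ be a developing map of a polygonal surface, and let $C$ be a boundary component with positive turning $t\pi$. If $x$ lies on none of the lines containing the images of the edges, then the winding number $w$ of $\Phi|_C$ about $x$ is at most $\gint{t/2}$.
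\end{lemma}

\begin{proof}
For $y$ on an edge of $C$, let $\beta(y)\in(0,\pi)$ be the counterclockwise angle from the line through $x$ and $\Phi(y)$ to the slope of the edge. Along an edge $\beta$ is continuous, and its change is minus the change in the argument of $\Phi(y)-x$. At a vertex where the slope turns by $\alpha\in(0,\pi)$, the function $\beta$ jumps by $\alpha$ or by $\alpha-\pi$. Suppose the latter happens $n$ times. The total change of $\beta$ around $C$ is zero, so $-2\pi w+t\pi-n\pi=0$ and $2w\le t$.
\end{proof}

For the construction we need disks with the largest possible number of sheets, and holes of small turning. Lemmas 4.9 and 4.17 of~\cite{GS} provide embedded disks and holes for unimodular lists. The disks below overlap themselves, and their lists need not be unimodular.

\begin{lemma}\label{L:fan}
A cyclic list of slopes with positive turning $t\pi\ge2\pi$ is realized by a polygonal disk whose developing map covers some open set $\gint{t/2}$ times. If $t\ge4$, some boundary point of angle $\pi$ has the same image as an interior point.
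\end{lemma}

\begin{proof}
Let the list be $s_1,\dots,s_n$. Measure angles from $s_1$, and let
$0=\theta_1<\theta_2<\dots<\theta_{n+1}=t\pi$
be the partial sums of the turning. For $2\le j\le n-1$ the intervals
\[
I_j=(\theta_{j+1}-\pi,\ \theta_j)\cap(0,\ (t-1)\pi)
\]
are nonempty, and both of their endpoints are nondecreasing in $j$. So we can choose
$0=\phi_1<\phi_2<\dots<\phi_n=(t-1)\pi$
with $\phi_j\in I_j$ for $2\le j\le n-1$. Then
\[
\theta_j-\pi<\phi_{j-1}<\phi_j<\theta_j\qquad(2\le j\le n).
\]
Hence a segment that leaves the ray of argument $\phi_{j-1}$ in the direction $\theta_j$ moves counterclockwise about the origin and reaches the ray of argument $\phi_j$.

Starting at a nonzero point of the ray of argument $0$, draw these segments one after another. Cone each to the origin and glue consecutive triangles. The boundary of the resulting disk leaves the origin in the direction $\theta_1$, follows the directions $\theta_2,\dots,\theta_n$, and returns in the direction $t\pi$. The angle at the origin is $(t-1)\pi$, so the origin is not a vertex and the disk realizes the list.

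Points near the origin with argument in $(0,\pi)$ are covered $\gint{t/2}$ times. If $t\ge4$, the ray at angle $2\pi$ is interior and lies over the boundary ray at angle $0$.
\end{proof}

\begin{lemma}\label{L:hole}
Any cyclic list of slopes with positive turning $0$ or $\pi$ can be realized by cutting an arbitrarily small hole in the plane.
\end{lemma}

\begin{proof}
If the turning is $0$ there is a single slope, and we make a slit. Suppose $s_1,\dots,s_n$ has turning $\pi$. Cut along two short segments of slopes $s_1$ and $s_n$ with a common endpoint. The new boundary has two vertices, one of them convex. Replacing one segment by its opposite if necessary, we may assume that at the convex vertex the oriented boundary passes from $s_1$ to $s_n$. Since the turning is $\pi$, the slopes $s_2,\dots,s_{n-1}$ lie in order inside the counterclockwise angle from $s_1$ to $s_n$. So we can truncate this vertex by a small convex path with these slopes.
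\end{proof}

\begin{lemma}\label{L:tube}
Let $P$ be a possibly disconnected polygonal surface with developing map $\Phi$. Suppose $\Phi(x)=\Phi(y)$, where $x$ is a boundary point of angle $\pi$ and $y$ is interior. Then $P$ can be modified arbitrarily near $x$ and $y$, keeping $\Phi$ and the slope lists, so that it changes topologically by the addition of a tube from near $x$ to $y$.
\end{lemma}

\begin{proof}
Make a slit through $y$ parallel to the edge at $x$. One bank of the slit has its collar on the side opposite to the collar at $x$. Splice a shorter segment around $x$ to the segment of this bank with the same image. The map $\Phi$ descends to the result. The boundary of the slit has become part of the edge through $x$, and the Euler characteristic has dropped by $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Ham}]
Suppose the action is Hamiltonian. By Theorem~\ref{T:GS} it has no nontrivial finite stabilizers, and its moment map induces a developing map $\Phi$ of $B$. On the interior, $\Phi$ is an orientation preserving local diffeomorphism. The number of preimages of a generic point is thus the sum of the winding numbers of the boundary components, which is at most $N$ by Lemma~\ref{L:winding}. By openness, no point has more than $N$ interior preimages. This is the bound on free orbits, and it shows that $N\ge1$. If $N=1$, the interior of $B$ embeds in the plane, so $g=0$.

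Conversely, assume $N\ge\min(g+1,2)$. Number the boundary components so that $T_i\ge2\pi$ exactly for $i\le m$; then $m\geq1$. For $i\le m$, Lemma~\ref{L:fan} gives a disk $P_i$ whose interior covers an open set $U_i$ exactly $\gint{T_i/2\pi}$ times. Shrink and translate $P_2,\dots,P_m$ so that their images lie in $U_1$ and all the $U_i$ have a common point. Join each of them to $P_1$ by Lemma~\ref{L:tube}. The result is connected and has genus zero.

If $g>0$ then $N\ge2$, so $m\ge2$ or $T_1\ge4\pi$. In both cases there is an interval of boundary points that share their images with interior points. Apply Lemma~\ref{L:tube} at $g$ of them. Finally, insert the remaining boundary components by Lemma~\ref{L:hole}.

We obtain a polygonal surface realizing $B$, with a developing map that still covers an open set $N$ times. Lemma~\ref{L:realize} and Theorem~\ref{T:GS} turn it into a toric near-symplectic manifold, which is equivariantly diffeomorphic to $X$ by Lemma~\ref{L:unique}.
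\end{proof}

\section{Making local torus actions near-symplectic}

A near-symplectic form has $\int\omega^2>0$, so the condition $b_2^+>0$ in Theorem~\ref{T:local} is necessary. We divide the rest of that theorem into Propositions~\ref{P:unstriped}, \ref{P:exceptions} and~\ref{P:striped}. In these propositions $B$ is connected and unimodular, with nonempty boundary.

\subsection{Surfaces that are not striped}

The main point is that two corners can always be joined, at the cost of one fold. This reverses and generalizes the symplectic cut in \cite[Example 4.12]{GS}.

\begin{lemma}\label{L:corners}
Let $\gamma$ be an arc of nonzero determinant in any weighted surface $B$. If $B_\gamma$ is realizable, so is $B$.
\end{lemma}

\begin{proof}
Realize $B_\gamma$ with convex vertices, using Lemma~\ref{L:realize}. A trivialization of $\Lambda$ near $\gamma$ gives charts centered at the two new vertices. In these charts the surface occupies two of the four sectors bounded by the slopes $\ell,\ell'$ at the ends of $\gamma$.

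Both charts are positive for the same orientation of a neighborhood of $\gamma$. For that orientation, the boundary passes from $\ell$ to $\ell'$ at one of the vertices and from $\ell'$ to $\ell$ at the other. The two sectors are therefore neither equal nor opposite. They share a ray, say in $\ell'$.

Identify the two copies of a short initial segment of this ray. The origin becomes a point of angle $\pi$ on an edge of slope $\ell$, and the other end of the segment becomes a fold on an edge of slope $\ell'$. The result realizes $B$, with the segment in the role of $\gamma$.
\end{proof}

\begin{lemma}\label{L:cut}
A connected weighted surface with nonempty boundary that is not striped can be cut, along disjoint arcs of nonzero determinant, into a disk with at least one vertex.
\end{lemma}

\begin{proof}
A disk without vertices is striped, so assume that $B$ is not a disk. It suffices to find one nonseparating arc $\gamma$ of nonzero determinant. Indeed, $B_\gamma$ then has vertices, so it is not striped, and we can induct on the first Betti number.

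If $B$ has a vertex, take a nonseparating arc with an end on the boundary component of that vertex and use Remark~\ref{R:slide}. Otherwise, choose disjoint nonseparating arcs that cut $B$ into a disk. If all of them had determinant $0$, all the pieces of edges around this disk would have the same slope. The corresponding constant line field would match up across the arcs, and $B$ would be striped.
\end{proof}

\begin{prop}\label{P:unstriped}
If $B$ is not striped and $b_2^+(X(B))>0$, then $B$ is realizable.
\end{prop}

\begin{proof}
Cut $B$ into a disk $D$ by Lemma~\ref{L:cut}. Its positive turning is $t\pi$ with $t\ge1$. If $t\ge2$, then $D$ is realizable by Lemma~\ref{L:fan}, and so is $B$ by Lemma~\ref{L:corners}. We show that $t=1$ forces $b_2^+(X(B))=0$.

The preimages of the cutting arcs are lens spaces, hence rational homology spheres. By Mayer--Vietoris, the complement $X^\circ$ of their neighborhoods carries all of $H_2(X(B);\bQ)$. Every rational cone has a unimodular subdivision \cite[\S2.6]{Fulton}, so by inserting edges at the new vertices of $D$ we obtain a unimodular disk $D'$ whose turning is still $\pi$. The manifold $X^\circ$ embeds in $X(D')$, preserving orientation.

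The slopes of $D'$ are spanned by primitive vectors $v_1,\dots,v_n$ that lie in counterclockwise order in the cone on the basis $v_1,v_n$. A unimodular subdivision of such a cone arises by repeatedly inserting the sum of two neighboring vectors \cite[\S2.5]{Fulton}. Each insertion is a blow-up, and the disk with slopes $v_1,v_n$ corresponds to $S^4$. Thus $X(D')$ is negative definite, and $b_2^+(X(B))=0$.
\end{proof}

\subsection{Striped surfaces}

Now let $B$ be striped by $L$, and put $Q=V/L$. Let $w_L,w_Q\in H^1(B;\bZ/2)$ be the first Stiefel--Whitney classes of these bundles, so that $w_L+w_Q=w_1(B)$. Call a closed curve \emph{odd} or \emph{even} according to the value of $w_Q$ on it. The number of odd boundary circles is even. Let $\widehat B$ be the closed surface obtained by capping the boundary with disks. In charts we take $L$ to be horizontal.

\begin{prop}\label{P:exceptions}
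An exceptional surface is not realizable.
\end{prop}

\begin{proof}
In all three cases the boundary circles are even, so $Q$ extends over $\widehat B$. We have $H^1(\widehat B;Q)=0$. In case (c) this group is $H^1(\bR P^2;\bR)$. In cases (a) and (b), $H^0(\widehat B;Q)$ vanishes, as does $H^2(\widehat B;Q)\cong H^0(\widehat B;L)^*$, and $\chi(\widehat B)=0$.

Suppose a base realizes $B$. The differentials of its vertical coordinates form a closed $Q$-valued 1-form that vanishes along $\bdy B$. Its class extends over $\widehat B$, so it equals $dy$ for a section $y$ of $Q$. This section is constant on each boundary circle, and it has no local extremum at an interior point or at a fold.

In cases (a) and (b), $|y|$ must then attain its positive maximum along the whole boundary circle. In case (c), $y$ is a function, which attains its maximum along one boundary circle and its minimum along the other. In every case there are no folds. Hence $L$ is a nonsingular line field tangent to $\bdy B$, and $\chi(B)=0$. But $\chi(B)=-1$.
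\end{proof}

\begin{rmk}\label{R:exceptions}
Take an exceptional surface with diagonal monodromy. Inverting one circle factor of the fibers reverses the orientation of $X=X(B)$, so its signature is zero. Also $\chi(X)=0$ and $b_1(X)\ge b_1(B)=2$, so $b_2(X)\ge2$. Therefore $b_2^+(X)>0$.
\end{rmk}

Two lemmas prepare the construction in the remaining cases. Let $B^0$ be the striped surface obtained from $B$ by replacing $\Lambda$ with $(\Lambda\cap L)\oplus\Lambda/(\Lambda\cap L)$. It depends only on the underlying surface and on $w_Q$.

\begin{lemma}\label{L:split}
If $B^0$ is realizable, so is $B$.
\end{lemma}

\begin{proof}
A base realizing $B^0$ gives a closed 1-form $(dx,dy)$ with values in $L\oplus Q$. Choose a smooth splitting $V\cong L\oplus Q$ that is parallel near the folds. The flat connection of $V$ is then $d_V(u,v)=(du+\nu\wedge v,\,dv)$, where $\nu$ is a 1-form with values in $\mathrm{Hom}(Q,L)$ that vanishes near the folds.

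Since $H^2(B;L)=0$, there is an $L$-valued 1-form $\xi$ with $d\xi=-\nu\wedge dy$. Subtracting an exact form, we may assume that $\xi$ vanishes near the folds. The $V$-valued form
\[
\zeta=(dx+\epsilon\xi,\ \epsilon\,dy)
\]
is closed and sends vectors tangent to $\bdy B$ into $L$. For small $\epsilon>0$ it is an orientation preserving isomorphism at every point other than the folds. Its local primitives, written in parallel bases of $\Lambda$, form an integral affine atlas. Near a fold they are linear images of the old charts. This atlas realizes $B$.
\end{proof}

\begin{lemma}\label{L:extend}
Suppose the striped surface $B$ is a union of subsurfaces $S$ and $W$ along boundary circles, and that each component of $W$ contains a component of $\bdy B$. If $S$, striped by $L$, has a realization with a fold on every circle of $S\cap W$, then $B$ is realizable.
\end{lemma}

\begin{proof}
The surface $W$ is built from a collar of $S\cap W$ by attaching bands. We realize them one at a time, keeping a fold on every boundary circle to which a band may be attached.

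A trivialization of $\Lambda$ over a band gives charts at its two feet, which we take to be short horizontal segments of equal length. On one side of a fold the surface lies above its boundary, and on the other side it lies below. Place one foot next to a fold, and choose the side so that the collars of the two feet are opposite. Splicing the feet by a translation realizes the band with its monodromy. It has the correct twisting, because both charts are positive for one orientation of the band. Each boundary circle running along the new band contains a new fold.
\end{proof}

\begin{prop}\label{P:striped}
If $B$ is striped and not exceptional, and $b_2^+(X(B))>0$, then $B$ is realizable.
\end{prop}

\begin{proof}
Write $X=X(B)$. The kernel of $\pi_1X\to\pi_1B$ is generated by the circle in the fiber that is not collapsed, and $\pi_1B$ acts on it through $w_L$. So $b_1(X)\le b_1(B)+1$, and $b_1(X)=b_1(B)$ if $w_L\ne0$. Since $\chi(X)=0$, we have $b_2(X)=2b_1(X)-2$. Thus $b_2^+(X)>0$ implies that either $\chi(B)<0$, or $\chi(B)=0$ and $w_L=0$. By Lemma~\ref{L:split} we may assume $B=B^0$.

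A \emph{ribbon} is the annulus or M\"obius band obtained by identifying the vertical sides of a rectangle by a translation or a glide reflection. It has $w_L=0$. To \emph{pinch} one of its boundary circles is to splice two segments of one horizontal side by a half-turn. This replaces the circle with two odd circles, each carrying a fold, and does not change the capped surface. Let $k$ be the number of boundary circles of $B$, and let $o$ be the number of odd ones.

\smallskip
\emph{Case 1: $\chi(\widehat B)<0$; or $\chi(\widehat B)=0$ and one of $o>0$, $w_Q=0$, $w_L=0$ holds.}
We claim that $B$ contains a one-holed torus or Klein bottle $S$ on which $w_Q$ or $w_L$ vanishes.
\begin{itemize}
\item If $\widehat B$ is orientable of genus at least two, this holds because the mapping class group of a one-holed surface of genus two is transitive on the nonzero classes in its mod $2$ first cohomology.
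\item If there are three disjoint one-sided curves, two of them have the same parity. Join these by a path and take a neighborhood.
\item If $\chi(\widehat B)=0$, take two curves meeting once in the torus, or two disjoint one-sided curves in the Klein bottle. When $o>0$ we can make both even by sliding them across an odd hole. When $w_Q=0$ or $w_L=0$ there is nothing to adjust.
\end{itemize}
Now $S$ is realized by a flat torus or Klein bottle with a horizontal slit. For the Klein bottle we use a horizontal glide axis if $w_L|_S=0$ and a vertical one if $w_Q|_S=0$. Apply Lemma~\ref{L:extend}.

\smallskip
\emph{Case 2: $\chi(\widehat B)=0$, $o=0$, and $w_Q,w_L$ are both nonzero.}
Since $B$ is not exceptional, $k\ge2$. There is an odd, two-sided, nonseparating simple closed curve. In the Klein bottle this is because the two one-sided curves have different parities. Join this curve by a path to a boundary circle $C$, and let $S$ be a neighborhood of the curve, the path and $C$. Then $S$ is a pair of pants whose other two boundary circles are odd, so it is realized by an annulus pinched on one side. Its complement is connected and meets $\bdy B$, and Lemma~\ref{L:extend} applies.

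\smallskip
\emph{Case 3: $\chi(\widehat B)>0$ and $o>0$.}
If $\widehat B=\bR P^2$, sliding across an odd hole if necessary gives an odd one-sided curve. Join it to an odd boundary circle and let $S$ be a neighborhood of the union. It is realized by a pinched M\"obius band.

If $\widehat B=S^2$ and $o\ge4$, let $S$ be a four-holed sphere containing three odd boundary circles of $B$. It is realized by an annulus pinched on both sides. In both situations Lemma~\ref{L:extend} applies.

If $\widehat B=S^2$ and $o=2$, then $w_L\neq0$, so $k\ge3$. Pinch an annulus on one side and make $k-3$ horizontal slits.

\smallskip
\emph{Case 4: $\chi(\widehat B)>0$ and $o=0$.}
If $w_L=0$, then $B$ is realized by a ribbon with horizontal slits. Otherwise $\widehat B=\bR P^2$ and $w_Q=0$. Then $k\ne1$ by the first paragraph, and $k\ne2$ since $B$ is not exceptional. Let $S$ be a pair of pants containing two boundary circles of $B$. Realize it by an annulus with a slit, the slit being its third boundary circle, and apply Lemma~\ref{L:extend}.
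\end{proof}

This completes the proof of Theorem~\ref{T:local}.

\section{The underlying smooth manifolds}

All weighted surfaces in this section are unimodular. The preimage of an arc $\gamma$ of determinant $1$ is a 3-sphere, and $X(B)$ is obtained from $X(B_\gamma)$ by a connected sum at the two new vertices. So $X(B)$ is the connected sum of the two components of $X(B_\gamma)$ if $\gamma$ separates, and it is $X(B_\gamma)\#(S^1\times S^3)$ otherwise.

Call an arc \emph{essential} if it does not cut off a disk. Essential arcs of determinant $1$ need not exist, and we will sometimes have to change the local action in order to create one. The following device is related to those of Pao~\cite{Pao} and Montesinos~\cite{Montesinos}. We denote slopes by primitive vectors.

\begin{lemma}\label{L:twist}
Suppose an edge with two distinct vertices has slope $v$, and that the neighboring slopes at both of its ends, compared along the edge, equal $u$. Replacing $v$ by $v\pm2u$ does not change the diffeomorphism type of $X(B)$.
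\end{lemma}

\begin{proof}
The preimage of a neighborhood of the edge is $S^2\times D^2$, with the torus rotating the two factors. The replacement amounts to regluing this piece by $(x,e^{i\theta})\mapsto(R_{\pm2\theta}\,x,e^{i\theta})$, where $R_\phi$ is rotation about the axis through the angle $\phi$. Since $\pi_1SO(3)=\bZ/2$, this map extends over $S^2\times D^2$.
\end{proof}

Recall that the Farey tessellation has the slopes as its vertices, two being joined when their determinant is $1$. Call its edges and triangles \emph{cells}. Let $\cT$ be the tree whose nodes are the cells, each triangle being joined to its three sides. The group $GL(2,\bZ)$ acts on $\cT$, preserving the two types of node, and $-I$ acts trivially. An element of $SL(2,\bZ)$ that fixes an edge of $\cT$ is $\pm I$. The cells containing a slope $s$ span a line $\cT_s\subset\cT$. We find arcs by pulling back midpoints from this tree, as in the method of tracks of Stallings and Dunwoody.

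\begin{lemma}\label{L:tracks}
Suppose $B$ is connected and has a boundary component $C$ whose monodromy is not $\pm I$. Then some essential arc with an end on $C$ has determinant at most $1$.
\end{lemma}

\begin{proof}
Consider the flat bundle over $B$ with fiber $\cT$. Since $\cT$ and the $\cT_s$ are contractible, it has a section $f$ that lies in $\cT_s$ along each edge of slope $s$ and equals the cell $\{s,s'\}$ at each vertex with slopes $s,s'$. We may take $f$ simplicial for some triangulation of $B$.

The set $\Gamma$ on which $f$ is the midpoint of an edge of $\cT$ is a properly embedded two-sided compact 1-manifold. A closed component of $\Gamma$ has orientation preserving monodromy that fixes an edge of $\cT$, so this monodromy is $\pm I$. Over each component $R$ of $B\setminus\Gamma$, the node nearest to $f$ is a parallel cell, and it contains the slope at every edge point of $R$. Hence every arc in $R$, and every arc of $\Gamma$, has determinant at most $1$.

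We are done if an essential arc of $\Gamma$ ends on $C$, so suppose there is none. Delete from $B$ the disks cut off by the arcs of $\Gamma$ that end on $C$, and the disks bounded by closed components of $\Gamma$. As $B$ is not a disk, any two of these are nested or disjoint. What remains is therefore connected and meets $C$. Let $R$ be a component of $B\setminus\Gamma$ that lies in this remainder and meets $C$.

If $R$ is the whole remainder, any essential arc with an end on $C$ can be isotoped into $R$, with its ends free to move in $\bdy B$. If $R$ meets another boundary component, join that component to $C$ within $R$.

Otherwise the frontier of $R$ contains a closed component $c$ of $\Gamma$ that does not bound a disk. Take an arc in $R$ that runs from $C$ toward $c$, goes once around $c$, and returns alongside itself. It can be closed up along $C$ in two ways. One loop is homotopic to $c$. The other has the monodromy of $C$, up to sign, inversion and conjugation. Neither loop is null-homotopic, so the arc is essential.
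\end{proof}

\begin{lemma}\label{L:twovertices}
Suppose $B$ is connected, is not a disk, and has a boundary component $C$ with monodromy $\pm I$ and exactly two vertices. Then the slopes on $C$ can be changed, without changing the diffeomorphism type of $X(B)$, so that some essential arc with an end on $C$ has determinant at most $1$.
\end{lemma}

\begin{proof}
Slopes can be compared unambiguously near $C$, and the two slopes of $C$ form a cell $\{u,v\}$. Lemma~\ref{L:twist} applies to both edges. The three triangles adjacent to $\{u,v,u+v\}$ have, respectively, the sides $\{u,v\}$, $\{u,v+2u\}$ and $\{u+2v,v\}$. By repeated use of Lemma~\ref{L:twist} we can therefore make $\{u,v\}$ a side of any prescribed triangle.

If $B$ has another boundary component, join $C$ by an arc to an edge of it, and transport the slope $s$ of that edge back to $C$. Make $\{u,v\}$ a side of a triangle containing $s$. The arc then has determinant at most $1$.

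Otherwise cap $C$ with a disk, obtaining a closed surface $\widehat B\ne S^2$. The flat bundle of trees extends over $\widehat B$. Take a simplicial section and form $\Gamma$ as in the preceding proof. Either a component of $\Gamma$ does not bound a disk, or one complementary region is $\widehat B$ minus disjoint disks. In both cases there is a noncontractible simple closed curve $c$ whose monodromy $A$ preserves a cell $\sigma$.

Isotope $c$ into $B$, join it to $C$ by a path, and use the path to view $A$ and $\sigma$ at $C$. Make $\{u,v\}$ a side of a triangle containing $\sigma$. Then one of the two slopes, say $u$, belongs to $\sigma$, and so does $Au$. The arc that starts on the edge of slope $u$, follows the path, goes around $c$ and returns has determinant $|\det(u,Au)|\le1$. It is essential because $c$ is noncontractible in $\widehat B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:standard}]
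The number of vertices of the orbit space $B$ is $\chi(X)$. So $\chi(X)>0$, some boundary component $C$ contains a vertex, and $X\cong X(B)$. We induct on $b_1(B)$. If $B$ is a disk, then $X$ is a simply connected $T^2$-manifold, and it is standard by Orlik and Raymond~\cite{OR1}. Assume that $B$ is not a disk.

If the monodromy of $C$ is not $\pm I$, apply Lemma~\ref{L:tracks}. If it is $\pm I$, choose a vertex of $C$ and take the arc that starts just after it, runs parallel to $C$, and ends just before it. This arc has determinant $1$ and cuts off a disk. Cutting along it removes a standard summand and leaves exactly two vertices on $C$, so we can apply Lemma~\ref{L:twovertices}.

In either case Remark~\ref{R:slide} now gives an essential arc $\gamma$ of determinant $1$. Each component of $B_\gamma$ has a vertex and has smaller first Betti number than $B$. By induction the components of $X(B_\gamma)$ are standard, and hence so is $X$.
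\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:which}]
Suppose $X$ has a locally toric fibration over $B$. If $B$ has a vertex, we are in case 1 by Theorem~\ref{T:standard}. If $B$ has boundary but no vertices, we are in case 2 by Theorem~\ref{T:local}. If $B$ is closed, there are no vanishing circles and the fibration is a Lagrangian torus bundle. Its base is a closed affine surface, hence a torus or a Klein bottle.

Conversely, case 2 follows from Theorem~\ref{T:local} and case 3 from action-angle coordinates. Let $X$ be standard with $\chi(X)\ge0$, and write $X=Y\#m(S^1\times S^3)$ with $Y$ standard and simply connected. By~\cite{OR1}, $Y$ has a torus action without nontrivial finite stabilizers. It has $\chi(Y)=\chi(X)+2m\ge2m$ fixed points.

As in~\cite{CKW}, remove invariant balls around $m$ pairs of fixed points. Identify their boundaries in pairs by $(z_1,z_2)\mapsto(z_1,\bar z_2)$, using oriented linear charts. This gives a local torus action on $X$. Its orbit space has a vertex or an arc of determinant $1$, so it is not striped. Theorem~\ref{T:local} supplies a compatible form.
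\end{proof}

\section{Smooth invariants of the vanishing locus}\label{S:Smooth}

Near a vanishing circle, choose coordinates $\alpha\in S^1$ and cylindrical coordinates $(r,\theta,z)$ on $\bR^3$ in which the torus translates $\alpha$ and $\theta$. The orbit space is the half plane $H=\{(z,\rho):\rho\ge0\}$, where $\rho=r^2/2$. The moment map induces a smooth map $\Phi=(p_1,p_2)$ on $H$, which we normalize by $\Phi(0)=0$. Then $p_2$ vanishes on $\bdy H$, so $p_2\,d\theta$ is smooth, and
\[
\omega=d(p_1\,d\alpha+p_2\,d\theta)+b(z,\rho)\,dz\wedge d\rho .
\]
Give $z$ weight one and $\rho$ weight two, and let dots denote terms of higher weight. Since $\omega$ vanishes on the circle,
\begin{equation}\label{E:jet}
p_1=\kappa_1z^2-\kappa_2\rho+\cdots,\qquad p_2=\kappa_3z\rho+\cdots .
\end{equation}
Moreover $\omega^2=2J\,dz\wedge d\alpha\wedge d\rho\wedge d\theta$, where
\[
J=\det D\Phi=2\kappa_1\kappa_3z^2+\kappa_2\kappa_3\rho+\cdots .
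\]
The quadratic part of $\omega^2$ is the square of the linear part of $\omega$. So Definition~\ref{D:ns} holds near the circle, for one of the two orientations, exactly when $\kappa_1\kappa_3$ and $\kappa_2\kappa_3$ are nonzero and have the same sign. Changing the signs of $\alpha$ and $z$, we assume that all $\kappa_i$ are positive.

The Taylor series of $J$ vanishes on a formal curve $\rho=-(2\kappa_1/\kappa_2)z^2+\cdots$. Although this curve lies outside $H$, the Taylor series of $\Phi$ maps it to a well-defined formal curve
\[
p_1=3\kappa_1z^2+\cdots,\qquad p_2=-(2\kappa_1\kappa_3/\kappa_2)z^3+\cdots .
\]

\begin{defn}
Take an integral affine chart centered at a fold, with the boundary on the positive $p_1$-axis. A \emph{cusp} at the fold is a formal curve, up to reparametrization, of the form
\begin{equation}\label{E:cusp}
p_1=\tau^2,\qquad p_2=\textstyle\sum_{j\ge3}c_j\tau^j,\qquad c_3>0.
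\end{equation}
\emph{The} cusp of a vanishing circle is the formal curve of critical values just constructed.
\end{defn}

Two such charts differ by $(p_1,p_2)\mapsto(p_1+np_2,\pm p_2)$, which takes cusps to cusps. The cusp of a vanishing circle does not depend on the coordinates on $H$.

\begin{lemma}\label{L:germs}
Consider germs $\Phi$ on $H$ satisfying \eqref{E:jet} with all $\kappa_i>0$ and with $p_2=0$ on $\bdy H$. Every cusp is the cusp of such a germ. If $\Phi$ and $\Phi'$ have the same cusp, then $\Phi'\circ h=\Phi$ for some diffeomorphism germ $h$ of $(H,0)$.
\end{lemma}

\begin{proof}
Extend $\Phi$ smoothly across $\bdy H$. Then $(z,p_1)$ are coordinates near the origin, and on the curve $p_1=0$ the function $p_2$ vanishes to order exactly three. By versality of the cubic unfolding~\cite{Brocker}, there are coordinates $(u,p_1)$ and smooth functions $a,c$ vanishing at $0$ such that
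\begin{equation}\label{E:versal}
p_2=u^3-a(p_1)\,u+c(p_1).
\end{equation}
On the critical curve, $a(p_1)=3u^2$ and $p_2=c(p_1)-2u^3$. Comparison with the formal curve computed above gives $a'(0)>0$ and $c'(0)=0$. The even and odd parts of the series in \eqref{E:cusp} are the Taylor series of
\[
c(\tau^2)\qquad\text{and}\qquad 2\tau^3\big(a(\tau^2)/3\tau^2\big)^{3/2}.
\]
Thus cusps correspond bijectively to the Taylor series of such pairs $(a,c)$.

For any such pair, the function \eqref{E:versal} has a nondegenerate saddle at the origin. Exactly one branch of its zero set is tangent to the $u$-axis. This branch is a graph $p_1=\psi(u)=u^2/a'(0)+\cdots$, and the Taylor series of $\psi$ is determined by those of $a$ and $c$. The half plane $H$ is the region $p_1\le\psi(u)$.

Use $z=u$ and $\rho=\psi(u)-p_1$ as new coordinates on this region. Then \eqref{E:jet} holds with $(\kappa_1,\kappa_2,\kappa_3)=(1/a'(0),\,1,\,a'(0))$, and the Taylor series of $\Phi$ depends only on the cusp. Since Borel's lemma provides $a$ and $c$ with any given Taylor series, every cusp occurs.

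For the second claim we may now assume that $\Phi'-\Phi$ vanishes to infinite order at the origin. Put $\Phi_t=\Phi+t(\Phi'-\Phi)$. Near the origin in $H$ we have $\det D\Phi_t\ge\delta(z^2+\rho)$ for some $\delta>0$ and all $t\in[0,1]$. Therefore the vector field
\[
v_t=-(D\Phi_t)^{-1}(\Phi'-\Phi)
\]
extends smoothly by zero over the origin. It is tangent to $\bdy H$. Indeed, along $\bdy H\setminus0$ the vector $\Phi'-\Phi$ is horizontal, and $D\Phi_t$ maps the tangent line of $\bdy H$ onto the horizontal line. The flow $h_t$ of $v_t$ exists near the origin for $t\in[0,1]$, and $\Phi_t\circ h_t$ is independent of $t$. Take $h=h_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:smooth}]
A fiber-preserving diffeomorphism that identifies the forms induces a diffeomorphism of orbit spaces. This map is integral affine, so it matches the cusps.

Conversely, let $h$ be an isomorphism of bases that matches the cusps. Away from the folds, the local moment maps are smooth coordinates on the orbit spaces, so $h$ is a diffeomorphism there. Near a fold, $\Phi$ is injective on the interior of $H$, so $h$ agrees with the diffeomorphism germ of Lemma~\ref{L:germs}. By Lemma~\ref{L:unique}, $h$ lifts to a diffeomorphism that intertwines the local actions. We may therefore assume that $\omega$ and $\omega'$ are forms on one manifold, with the same local actions and the same local moment maps $p$.

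The difference $\omega-\omega'$ is invariant and vanishes on vectors tangent to the fibers. Hence it equals $\pi^*\beta$ for a 2-form $\beta$ on $B$. The form $\beta$ is smooth up to the boundary. To see this, restrict $\omega-\omega'$ to $\bR^2\subset\bC^2$ in a chart. Its coefficient is odd in each variable, and Whitney's theorem applies.

Since $H^2(B;\bR)=0$, we can write $\beta=d\eta$. Near a fold, extend $\beta$ across $\bdy H$ and integrate in $z$ with $p_1$ fixed. This gives a primitive of the form $f_1\,dp_1$. After adding an exact form, $\eta$ agrees with this primitive near each fold. Elsewhere $dp_1,dp_2$ is a coframe. So globally $\eta=\langle f,dp\rangle$ for a smooth section $f$ of $V^*$.

The fiberwise translation $q\mapsto q+f$ is a diffeomorphism that commutes with the local actions, and it pulls $\omega$ back to
\[
\omega+dp\wedge df=\omega-\pi^*d\eta=\omega'.
\]
If $h$ commutes with global moment maps, it induces the identity on the character lattice, and all the maps above are equivariant.

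Finally, consider a base with a cusp prescribed at each fold. Theorem~\ref{T:GS} gives a manifold with this base. For each fold, Lemma~\ref{L:germs} gives a germ $\Phi$ with the prescribed cusp, and $d(p_1\,d\alpha+p_2\,d\theta)$ is near-symplectic near $S^1\times0\subset S^1\times\bR^3$. By \cite[Proposition 2.6]{GS}, any two toric vanishing circles have neighborhoods related by an orbit-preserving homeomorphism that is a symplectomorphism off the circles. We may take it to commute with the normalized moment maps, by \cite[Theorem 3.7]{GS}. Use this map to remove each vanishing circle and glue in the new one. The base is unchanged, and the cusps are the prescribed ones.
\end{proof}

In particular, a compact base with at least one fold underlies uncountably many smoothly inequivalent locally toric near-symplectic manifolds.

\end{document}
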